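\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vs}{{\boldsymbol{\sigma}}}
\DeclareMathOperator{\Tr}{Tr}

\title{\Large\bf Laughlin states, conformal field theory, and\\ the inverse-square fermion chain}
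\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the chain of spinless fermions with inverse-square hopping and repulsion that discretizes the Calogero--Sutherland model at coupling $3$. We prove that the lattice Laughlin state at filling $1/3$ is its unique ground state, a property previously observed by numerical diagonalization of short chains, and we determine the spectral gap up to a factor $7$. We also prove that the complete low-lying spectrum and the partition function converge to those of the $c=1$ conformal field theory with Luttinger parameter $1/3$. The proofs do not use integrability of the chain.
\end{abstract}

\section{Introduction}\label{sec:intro}

In 1988, Haldane found a family of anisotropic spin chains with inverse-square exchange that have exact eigenstates of the Jastrow form $\prod_{a<b}(z_a-z_b)^g$, with $g$ even \cite{Ha88}. These chains are lattice versions of the Calogero--Sutherland (CS) model \cite{Su72}, and they have fermionic counterparts for odd $g$. The case $g=2$ is the Haldane--Shastry chain \cite{Ha88,Sh88}, where the Jastrow state is known to be the ground state \cite{Sh92}. For $g\geq3$, the eigenfunctions inherited from the CS model span only a small part of the Hilbert space, and no general solution is known for the remaining \emph{missing states} \cite{Su88}. One therefore has to ask whether the Jastrow state is a ground state at all.

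Tu, Nielsen, Cirac, and Sierra obtained the Jastrow states at filling $1/g$ from conformal field theory (CFT), as lattice Laughlin states, together with two-body Hamiltonians of the above type \cite{TNCS}; see also \cite{NSN}. Their construction gives the Hamiltonian as a \emph{difference} of two positive operators that annihilate the state. They checked by numerical diagonalization of short chains that the state is the unique ground state, and they gave Monte Carlo evidence that it describes a Luttinger liquid with parameter $1/g$. To our knowledge, neither the ground state property nor the Luttinger liquid form of the spectrum has been proved for any $g\geq3$. We prove both for $g=3$: \emph{the Laughlin state at filling $1/3$ is the unique ground state of the inverse-square fermion chain, and the entire low-lying spectrum converges to that of a compactified free boson}.

Throughout, $N\geq6$ is the number of sites, $\zeta\coloneqq\ee^{2\pi\ii/N}$, and
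\begin{equation}
w_{jl}\coloneqq\cot\frac{\pi(j-l)}{N},\qquad v_{jl}\coloneqq1+w_{jl}^2=\frac1{\sin^2(\pi(j-l)/N)}\qquad(j\neq l\text{ in }\Z/N\Z),
\end{equation}
with $w_{jj}\coloneqq0$. Let $c_j$ be canonical fermion operators, $n_j\coloneqq c_j^\dag c_j$, and $M\coloneqq\sum_jn_j$. The chain is defined by the Hamiltonian
\begin{equation}\label{H}
H_\kappa\coloneqq\frac12\sum_{j\neq l}\Big[\big(v_{jl}+2\kappa(\ii w_{jl}-1)\big)c_j^\dag c_l+3v_{jl}n_jn_l\Big]-\mu_\kappa M,\qquad\mu_\kappa\coloneqq\frac{N^2-1}6+\kappa-\kappa^2,
\end{equation}
acting on the full Fock space. We allow any $\kappa\in\R$. For $0\leq\kappa\leq1$, this parameter is a magnetic flux through the ring (see \eqref{Hmodes}), and the values $\kappa$ and $1-\kappa$ are equivalent. The case $\kappa=0$ has pure inverse-square hopping. The fermionic Hamiltonian of \cite{TNCS} for $g=3$ becomes
\begin{equation}\label{TNCS}
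2H_{1/2}+2\mu_{1/2}M-3M(M-1)
\end{equation}
after the reflection $j\to-j$.

The Luttinger liquid picture \cite{Ha81} is expected to hold for a large class of gapless chains. Rigorous results on the lattice typically rest on an exact solution, or on renormalization at weak coupling as in \cite{BM}. The interaction in \eqref{H} is not weak, and we replace the exact solution by an operator inequality.

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:results} describes the results, and Section~\ref{sec:pre} relates the chain to the CS model. In Section~\ref{sec:ground}, we write $H_\kappa$ as a sum of squares and deduce our first main result (Theorem~\ref{thm:ground}). In Section~\ref{sec:second}, we construct an approximate eigenvector of the chain for each CFT state. Section~\ref{sec:cft} shows that these exhaust the low-lying spectrum, which is our second main result (Theorem~\ref{thm:cft}). Section~\ref{sec:conc} lists what remains open. Appendix~\ref{app} contains the trigonometric identities we use.

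\medskip
\noindent{\bf Notation.}
The letters $j,l,r$ label sites, $a,b$ label particles, and $k$ labels Fourier modes. We write $M$ both for the number operator and for its eigenvalue, and we set
\begin{equation}\label{mE}
m\coloneqq M-\frac N3,\qquad E_*\coloneqq-\frac{N^3}{18}-\frac N4.
\end{equation}
The size of a partition $\lambda$ is $|\lambda|$, and $\{A,B\}\coloneqq AB+BA$. Multiplying \eqref{H} by $(2\pi/N)^2$ gives the normalization with unit lattice spacing, so energies of order $N$ here correspond to energies of order $1/N$ there.

\section{Summary of results}\label{sec:results}

\subsection{Comparison with the CS model}
An $M$-particle state of the chain can be regarded as an antisymmetric polynomial $f(z_1,\ldots,z_M)$, and so it also has an energy $h_\kappa(f)$ in the continuum CS model. The two energies differ by a contact term,
\begin{equation}\label{sum1}
\langle f,H_\kappa f\rangle=h_\kappa(f)-6\langle f,Cf\rangle,\qquad C\geq0.
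\end{equation}
The lattice energy is thus the \emph{smaller} one, which is why a missing state could lie below the Laughlin state. We control $C$ using the operator
\begin{equation}\label{Q}
Q_\kappa\coloneqq\sum_jc_j^\dag(u_j+\ii\kappa),\qquad u_j\coloneqq\sum_lw_{jl}n_l .
\end{equation}
The positivity of $\{Q_\kappa,Q_\kappa^\dag\}$ implies $H_\kappa\geq e_\kappa(M)+C$ for $\kappa\leq1/2$, where $e_\kappa$ is an explicit quadratic polynomial. Eliminating $C$ gives, for unit vectors $f$,
\begin{equation}\label{sum2}
\tfrac17\big(h_\kappa(f)-e_\kappa(M)\big)\leq\langle f,H_\kappa f\rangle-e_\kappa(M)\leq h_\kappa(f)-e_\kappa(M).
\end{equation}

\subsection{The ground state}
Let $M_0$ be the integer nearest to $N/3$, and let $\kappa=1/2$ if $3\mid N$ and $\kappa=0$ otherwise. Our first main result (Theorem~\ref{thm:ground}) is that $H_\kappa$ has a unique ground state on the full Fock space, namely
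\[
\prod_{1\leq a<b\leq M_0}(z_a-z_b)^3\prod_{a=1}^{M_0}z_a^s
\]
with $s=1$ if $N\equiv2\pmod3$ and $s=2$ otherwise. The spectral gap lies between $M_0/7$ and $M_0$.

\subsection{The conformal spectrum}
Our second main result (Theorem~\ref{thm:cft}) holds for every flux. As $N\to\infty$ in a fixed residue class modulo $3$, the eigenvalues of $(H_\kappa-E_*)/N$ converge, with multiplicities, to
\begin{equation}\label{X}
X_\alpha\coloneqq\frac34m^2+\frac13\sigma^2+|\lambda^+|+|\lambda^-|,\qquad\alpha=(m,\sigma,\lambda^+,\lambda^-).
\end{equation}
Here $\lambda^\pm$ are arbitrary partitions, and
\begin{equation}\label{Sigma}
m\in\Z-\frac N3,\qquad\sigma\in\Sigma_m\coloneqq\Z+\frac{3m+1}2-\kappa .
\end{equation}
These are the scaling dimensions $m^2/(4K)+K\sigma^2+|\lambda^+|+|\lambda^-|$ of the $c=1$ free boson with $K=1/3$. The numbers $m$ and $\sigma$ are the charge and the current, and $\lambda^\pm$ describe right- and left-moving phonons.

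\section{Prerequisites}\label{sec:pre}

\subsection{Lattice states as polynomials}
Let $\hat c_k\coloneqq N^{-1/2}\sum_j\zeta^{-jk}c_j$ for $k=1,\ldots,N$. By \eqref{A1} and \eqref{A2},
\begin{equation}\label{Hmodes}
H_\kappa=\sum_{k=1}^N\varepsilon_\kappa(k)\hat c_k^\dag\hat c_k+\frac32\sum_{j\neq l}v_{jl}n_jn_l,\qquad\varepsilon_\kappa(k)\coloneqq\Big(k-\frac N2-\kappa\Big)^2-\frac{N^2}4 .
\end{equation}

Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product for the normalized Haar measure on $|z_1|=\cdots=|z_M|=1$, and put $D_a\coloneqq z_a\partial/\partial z_a$. Let $\cV_M$ be the space of antisymmetric polynomials in which all exponents lie in $\{1,\ldots,N\}$. We identify $\cV_M$ unitarily with the $M$-particle space of the chain, by letting $\hat c_k^\dag$ create the orbital $z^k$. The position-space wave function of $f\in\cV_M$ is then its restriction to the lattice points $z_a\in\{\zeta,\ldots,\zeta^N\}$. Writing $[\,\cdot\,]_N$ for the average over these $N^M$ points, we have
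\begin{equation}\label{quad}
\big[\,|f|^2\big]_N=\|f\|^2
\end{equation}
for every polynomial $f$ with exponents in $\{1,\ldots,N\}$, whether or not it is antisymmetric.

\begin{definition}[Contact operator]
Let $d_j\coloneqq N^{-1/2}\sum_{k=1}^Nk\,\zeta^{jk}\hat c_k$ and $C\coloneqq\sum_j(c_jd_j)^\dag c_jd_j$.
\end{definition}

The operator $d_j$ applies $z\,\partial/\partial z$ to a particle and then removes it at site $j$. Hence
\begin{equation}\label{C1}
\langle f,Cf\rangle=\sum_{a\neq b}\big[\mathbf 1_{z_a=z_b}|D_af|^2\big]_N\qquad(f\in\cV_M).
\end{equation}

\begin{remark}\label{rem:mirror}
The unitary transformation $\hat c_k\to\hat c_{N+1-k}$ sends $c_j$ to $\zeta^jc_{-j}$ and $c_jd_j$ to $-\zeta^{2j}c_{-j}d_{-j}$. It therefore fixes $C$ and $M$, and it maps $H_\kappa$ to $H_{1-\kappa}$.
\end{remark}

\subsection{The CS model}
The CS operator at coupling $3$ is
\begin{equation}
\cH_\kappa\coloneqq T+V,\qquad T\coloneqq\sum_{a=1}^M\varepsilon_\kappa(D_a),\qquad V\coloneqq\sum_{a<b}\frac{12}{|z_a-z_b|^2}.
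\end{equation}
Its quadratic form $h_\kappa(f)\coloneqq\langle f,Tf\rangle+12\sum_{a<b}\|f/(z_a-z_b)\|^2$ is finite on all antisymmetric Laurent polynomials. Put $\Delta\coloneqq\prod_{a<b}(z_a-z_b)$. We use two classical results.

The first is Dyson's constant term identity \cite{Go},
\begin{equation}\label{Dyson}
Z_M\coloneqq\|\Delta^3\|^2=(3M)!/6^M .
\end{equation}
The second is the solution of the CS model \cite{Su72}, \cite[Chapters 11 and 12]{Fo}: the products of $\Delta^3$ with symmetric Laurent polynomials have an orthonormal basis of eigenfunctions of $\cH_\kappa$, and this basis is complete in the antisymmetric $L^2$ space. It is indexed by integers $\lambda_1\geq\cdots\geq\lambda_M$, with eigenvalues $\sum_a\varepsilon_\kappa(\lambda_a+3(M-a))$.

We label these eigenfunctions $\Psi_\vs$ by $\sigma_a\coloneqq\lambda_a+\frac32(M-1)-\frac N2-\kappa$. Thus $\vs=(\sigma_1\geq\cdots\geq\sigma_M)$ has entries in the set $\Sigma_m$ of \eqref{Sigma}. Expanding the squares, the eigenvalues become
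\begin{equation}\label{ECS}
E_\vs=E(M)+\sum_{a=1}^M\sigma_a^2+3\sum_{a=1}^{M-1}a(M-a)(\sigma_a-\sigma_{a+1}),
\end{equation}
where
\begin{equation}\label{EM}
E(M)\coloneqq\tfrac34M(M^2-1)-\tfrac14MN^2=E_*+\tfrac34(Nm^2+m^3-m).
\end{equation}
The constant vectors $\vs=(\sigma,\ldots,\sigma)$ give the \emph{Laughlin states}
\begin{equation}\label{Laughlin}
\Psi_{M,\sigma}\coloneqq Z_M^{-1/2}\Delta^3\prod_{a=1}^Mz_a^s,\qquad s=\sigma+\kappa+\tfrac32(1-m)\in\Z,
\end{equation}
with eigenvalues $E(M)+M\sigma^2$.

\subsection{Relation between the two models}
\begin{lemma}\label{lem:forms}
$(a)$ For $f\in\cV_M$, we have $h_\kappa(f)=\langle f,(H_\kappa+6C)f\rangle$.

$(b)$ For $f\in\cV_M$, we have $h_\kappa(f)\geq\sum_\vs E_\vs|\langle\Psi_\vs,f\rangle|^2$.

$(c)$ If $1\leq s\leq3-3m$ in \eqref{Laughlin}, then $\Psi_{M,\sigma}$ lies in $\cV_M$ and is an eigenvector of $H_\kappa$ with eigenvalue $E(M)+M\sigma^2$.
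\end{lemma}

Part $(c)$ is the known eigenvector property \cite{Ha88,TNCS}.

\begin{proof}
$(a)$ The kinetic terms agree by \eqref{Hmodes}. The polynomial $f/(z_a-z_b)$ has exponents in $\{1,\ldots,N\}$, so \eqref{quad} applies to it. Since $3v_{jl}=12|\zeta^j-\zeta^l|^{-2}$, the lattice points with $z_a\neq z_b$ give the interaction in \eqref{Hmodes}. At the points with $z_a=z_b$, the polynomial has modulus $|D_af|=|D_bf|$. By \eqref{C1}, these points contribute $6\langle f,Cf\rangle$.

$(b)$ The form $h'(f)\coloneqq h_\kappa(f)+\frac14MN^2\|f\|^2$ is non-negative. Let $f'$ be the projection of $f$ onto finitely many $\Psi_\vs$. As these are eigenfunctions, $f'$ and $f-f'$ are orthogonal with respect to $h'$, and so $h'(f)\geq h'(f')$. Completeness gives the claim.

$(c)$ The exponents of $\Psi_{M,\sigma}$ lie between $s$ and $s+3(M-1)=s+N+3m-3$, so $\Psi_{M,\sigma}\in\cV_M$. It vanishes to third order at $z_a=z_b$, so $C\Psi_{M,\sigma}=0$. The claim follows from the polarized form of $(a)$.
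\end{proof}

\section{A sum of squares and the ground state}\label{sec:ground}

\subsection{The sum of squares}
Recall $Q_\kappa$ from \eqref{Q}, and define
\begin{equation}
\Gamma_r^\pm\coloneqq c_r\sum_l(w_{rl}\pm\ii)c_l
\end{equation}
and
\begin{equation}\label{e}
\begin{split}
e_\kappa(M)&\coloneqq\frac N2M^2-\frac{N^2+2}3M+\Big(M-\frac N2\Big)\kappa^2\\
&\phantom{:}=E_*+N\Big(\frac{m^2}2+\frac1{36}-\frac{\kappa^2}6\Big)-\Big(\frac23-\kappa^2\Big)m .
\end{split}
\end{equation}

\begin{proposition}\label{prop:sos}
For all $\kappa\in\R$,
\begin{equation}\label{sos}
H_\kappa=e_\kappa(M)+\frac12\{Q_\kappa,Q_\kappa^\dag\}+\frac14\sum_{r}\sum_\pm(\Gamma_r^\pm)^\dag\Gamma_r^\pm+\Big(\frac12-\kappa\Big)N\hat c_N^\dag\hat c_N .
\end{equation}
In particular,
\begin{equation}\label{key}
H_\kappa\geq e_\kappa(M)+C\qquad(\kappa\leq1/2).
\end{equation}
\end{proposition}

Some comments precede the proof.
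\begin{enumerate}
\item Operators of the type $\Gamma_r^\pm$ appear in \cite{TNCS}, where their squares enter the Hamiltonian with a negative coefficient. In \eqref{sos}, the coefficient is positive.
\item The anticommutator of a cubic fermion operator with its adjoint contains no three-body terms. This observation underlies the $T_2$ condition for reduced density matrices \cite{Er,ZBFOP}.
\item The chiral boson associated with $g=3$ has $\mathcal N=2$ supersymmetry \cite{MR}, and one may think of $Q_\kappa$ as a lattice supercharge. In Fourier modes it resembles the differential in the cochain complex of the Witt algebra, whose Laplacian was studied in \cite{GFF}. Unlike for the supersymmetric chains of \cite{FSB}, we neither need nor claim that $Q_\kappa^2=0$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:sos}]
Write $Q_\kappa=\sum_jA_j$ with $A_j\coloneqq c_j^\dag(u_j+\ii\kappa)$. Since $u_j$ does not involve $n_j$, we have $\{A_j,A_j^\dag\}=u_j^2+\kappa^2$. For $j\neq l$, put
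\[
x\coloneqq\ii\kappa+\sum_{r\neq j,l}w_{jr}n_r,\qquad y\coloneqq-\ii\kappa+\sum_{r\neq j,l}w_{lr}n_r .
\]
In $A_jA_l^\dag$, the factors $u_j$ and $u_l$ act while both sites $j,l$ are empty. In $A_l^\dag A_j$, they act while both are occupied. Therefore
\[
\{A_j,A_l^\dag\}=\big(xy-(x+w_{jl})(y-w_{jl})\big)c_j^\dag c_l=\big(w_{jl}(x-y)+w_{jl}^2\big)c_j^\dag c_l .
\]
Evaluating $w_{jl}(x-y)$ with \eqref{A3}, we get
\begin{equation}\label{QQ}
\{Q_\kappa,Q_\kappa^\dag\}=N\kappa^2+\sum_ju_j^2+\sum_{j\neq l}\Big(w_{jl}^2+2\ii\kappa w_{jl}-\sum_{r\neq j,l}(1+w_{rj}w_{rl})n_r\Big)c_j^\dag c_l .
\end{equation}
On the other hand,
\begin{equation}\label{B}
\begin{split}
B\coloneqq\frac12\sum_{r}\sum_\pm(\Gamma_r^\pm)^\dag\Gamma_r^\pm&=\sum_r\sum_{j,l\neq r}(1+w_{rj}w_{rl})\,n_rc_j^\dag c_l\\
&=\sum_{j\neq l}\sum_{r\neq j,l}(1+w_{rj}w_{rl})\,n_rc_j^\dag c_l+\sum_{j\neq l}v_{jl}n_jn_l .
\end{split}
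\end{equation}
The three-site terms in \eqref{QQ} and \eqref{B} cancel. By \eqref{A4},
\[
\sum_ju_j^2=2\sum_{j\neq l}v_{jl}n_jn_l-NM(M-1)+\tfrac13(N-1)(N-2)M .
\]
The total coefficient of $v_{jl}n_jn_l$ is thus $3$, as in \eqref{H}. For the hopping terms, we use
\[
w_{jl}^2+2\ii\kappa w_{jl}=v_{jl}+2\kappa(\ii w_{jl}-1)-(1-2\kappa),\qquad\sum_{j\neq l}c_j^\dag c_l=N\hat c_N^\dag\hat c_N-M .
\]
Altogether,
\begin{align*}
\{Q_\kappa,Q_\kappa^\dag\}&+B+(1-2\kappa)N\hat c_N^\dag\hat c_N\\
&=2H_\kappa+\big(2\mu_\kappa+1-2\kappa+N+\tfrac13(N-1)(N-2)\big)M-NM^2+N\kappa^2\\
&=2H_\kappa+\big(\tfrac23(N^2+2)-2\kappa^2\big)M-NM^2+N\kappa^2,
\end{align*}
which equals $2H_\kappa-2e_\kappa(M)$. This proves \eqref{sos}.

By \eqref{A1}, $\sum_l(\ii w_{rl}-1)c_l=Nc_r-2d_r$. As $c_r^2=0$, it follows that $\Gamma_r^+=2\ii c_rd_r$. The terms with $\Gamma_r^+$ in \eqref{sos} therefore sum to $C$. Dropping the other non-negative terms gives \eqref{key}.
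\end{proof}

We use \eqref{key} in the following way. If $H_\kappa\geq b+C$ on $\cV_M$ for some number $b$, then Lemma~\ref{lem:forms}$(a)$ and $(b)$ give
\begin{equation}\label{compare}
\langle f,H_\kappa f\rangle\geq\tfrac67\,b\,\|f\|^2+\tfrac17h_\kappa(f)\geq\sum_\vs\big(\tfrac67\,b+\tfrac17E_\vs\big)|\langle\Psi_\vs,f\rangle|^2\qquad(f\in\cV_M).
\end{equation}

\subsection{The ground state}
\begin{theorem}\label{thm:ground}
Let $N\geq6$, let $M_0$ be the integer nearest to $N/3$, and let $\kappa=1/2$ if $3\mid N$ and $\kappa=0$ otherwise.

$(a)$ The Laughlin state $\Psi_{M_0,0}$ is the unique ground state of $H_\kappa$ on the full Fock space. Its energy is $E(M_0)$.

$(b)$ The spectral gap of $H_\kappa$ is at least $M_0/7$ and at most $M_0$.
\end{theorem}

\begin{proof}
Put $m_0\coloneqq M_0-N/3$. In the three cases $m_0=0,\frac13,-\frac13$, we have $\Sigma_{m_0}=\Z$, and $\sigma=0$ corresponds to $s=2,1,2$, respectively. Lemma~\ref{lem:forms}$(c)$ applies to $\sigma=0$ and to $\sigma=1$. Hence $E(M_0)$ and $E(M_0)+M_0$ are eigenvalues. It remains to prove that $H_\kappa\geq E(M_0)+M_0/7$ on the orthogonal complement of $\Psi_{M_0,0}$.

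We first find a function $b$ with $H_\kappa\geq b(M)+C$ and $b(M_0)=E(M_0)$. If $3\nmid N$, we take
\[
b(M)\coloneqq e_0(M)=E_*+\tfrac1{36}N+\tfrac12Nm^2-\tfrac23m .
\]
As $m_0^2=1/9$, both $b(M_0)$ and $E(M_0)$ equal $E_*+N/12-2m_0/3$. If $3\mid N$, we use the identity
\[
H_{1/2}=\tfrac12\big(H_{1/3}+H_{2/3}\big)-\tfrac1{36}M,
\]
which follows from \eqref{Hmodes}. By \eqref{key} and Remark~\ref{rem:mirror}, both $H_{1/3}$ and $H_{2/3}$ are bounded below by $e_{1/3}(M)+C$. We can therefore take
\[
b(M)\coloneqq e_{1/3}(M)-\tfrac1{36}M=E_*+\tfrac12Nm^2-\tfrac7{12}m,
\]
and $b(M_0)=E_*=E(M_0)$.

Suppose that $M=M_0+t$ with an integer $t\neq0$. In both cases,
\[
b(M)-b(M_0)\geq N\Big(\frac{t^2}2-\frac{|t|}3\Big)-\frac23|t|\geq\frac{N-4}6\geq\frac{N+1}{21}\geq\frac{M_0}7,
\]
where we used $N\geq6$. Since $C\geq0$, this settles all sectors with $M\neq M_0$.

Now let $M=M_0$. By \eqref{ECS}, $E_\vs\geq E(M_0)+M_0$ for every $\vs\neq0$. Indeed, the first sum there is at least $M_0$ if $\vs$ is constant, and otherwise the last term is at least $3(M_0-1)\geq M_0$. Applying \eqref{compare} with $b=E(M_0)$ to $f\perp\Psi_{M_0,0}$ completes the proof.
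\end{proof}

\begin{remark}
For $3\mid N$, it follows that the Hamiltonian \eqref{TNCS} at $M=N/3$ has the Laughlin state as its unique ground state, with energy $-N(3N-5)/9$. This agrees with the eigenvalue computed in \cite{TNCS}.
\end{remark}

\section{Second quantization and approximate eigenvectors}\label{sec:second}

Near filling $1/3$, the Laughlin states already occupy almost all of the modes $1,\ldots,N$. A typical phonon state of the CS model therefore does not lie in $\cV_M$. We show that its restriction to the lattice is nevertheless close to an eigenvector.

To do so, we represent the CS operators for all $M$ on a single boson Fock space, where removing a particle is given by a vertex operator. For one chirality, this technique goes back to \cite{AMOS,CL}. A formulation with two commuting Heisenberg algebras, and vertex operators for both chiralities, is developed in \cite{BLL}. We derive the formulas we need directly.

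\subsection{The boson Fock space}
Let $\cA\coloneqq\C[p_k:k\in\Z\setminus\{0\}]$ and $\partial_k\coloneqq\partial/\partial p_k$. Give $p_k$ degree $|k|$, and let $\cA_d$ be the finite-dimensional space of elements of degree at most $d$. Let $\gamma$ be the expectation under which $p_1,p_2,\ldots$ are independent, rotation-invariant complex Gaussians with $\gamma(|p_k|^2)=k/3$, and $p_{-k}=\bar p_k$. We equip $\cA$ with the inner product $\gamma(\bar FG)$.

By Gaussian integration by parts, the operator
\[
\beta_k\coloneqq p_k-\tfrac13|k|\,\partial_{-k}
\]
is the adjoint of $\frac13|k|\partial_k$. Moreover, $[\beta_k,\beta_{k'}]=0$ and $[\partial_k,\beta_{k'}]=\delta_{k,k'}$. The modes with $k>0$ and with $k<0$ thus form two commuting Heisenberg algebras.

\begin{definition}
For partitions $\lambda^\pm$, let $F_{\lambda^+,\lambda^-}$ be the vector $\prod_i\beta_{\lambda_i^+}\prod_i\beta_{-\lambda_i^-}\cdot1$, normalized to unit length. Let
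\begin{align*}
\cN&\coloneqq\sum_{k}|k|\,\beta_k\partial_k,\\
\cR_\sigma&\coloneqq\sum_{k+k'\neq0}kk'\,p_{k+k'}\partial_k\partial_{k'}+3\sum_{kk'>0}|k+k'|\,p_kp_{k'}\partial_{k+k'}+\sum_k(2\sigma k-2k^2)\,p_k\partial_k,
\end{align*}
where $k,k'$ run over the non-zero integers.
\end{definition}

The $F_{\lambda^+,\lambda^-}$ form an orthonormal basis of eigenvectors of $\cN$, with eigenvalues $|\lambda^+|+|\lambda^-|$. Both $\cN$ and $\cR_\sigma$ preserve each $\cA_d$, and neither depends on $M$. We regard $F\in\cA$ as a function of $z_1,\ldots,z_M$ by setting $p_k=\sum_az_a^k$, and we put $\gamma_M(F)\coloneqq Z_M^{-1}\langle\Delta^3,F\Delta^3\rangle$.

\begin{lemma}\label{lem:second}
Let $F\in\cA$.

$(a)$ We have $\cH_\kappa(\Psi_{M,\sigma}F)=\Psi_{M,\sigma}\cdot\big(E(M)+M\sigma^2+3M\cN+\cR_\sigma\big)F$.

$(b)$ As $M\to\infty$, we have $\gamma_M(F)=\gamma(F)+O(1/M)$.
\end{lemma}

Part $(b)$ is a moment version of the central limit theorem for the circular ensemble with $\beta=6$ \cite{Jo}. The operator in $(a)$ was used to prove that theorem in \cite{We}.

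\begin{proof}
$(a)$ From \eqref{Laughlin},
\[
\Big(D_a-\frac N2-\kappa\Big)\Psi_{M,\sigma}=\Big(\sigma+\frac32\sum_{b\neq a}\frac{z_a+z_b}{z_a-z_b}\Big)\Psi_{M,\sigma}.
\]
Conjugating $\cH_\kappa-E(M)-M\sigma^2$ by $\Psi_{M,\sigma}$ therefore gives
\[
\sum_a\big(D_a^2+2\sigma D_a\big)+3\sum_{a<b}\frac{z_a+z_b}{z_a-z_b}(D_a-D_b).
\]
By the chain rule, $\sum_aD_a^2$ acts as $\sum_kk^2p_k\partial_k+\sum_{k,k'}kk'p_{k+k'}\partial_k\partial_{k'}$, with $p_0=M$. The last sum over $a<b$ is a derivation. It is invariant under $z_a\to1/z_a$, and for $k>0$ it satisfies
\[
\sum_{a<b}\frac{z_a+z_b}{z_a-z_b}(D_a-D_b)\,p_k=k\Big((M-k)p_k+\sum_{k'=1}^{k-1}p_{k'}p_{k-k'}\Big).
\]
The terms proportional to $M$ add up to $3M\cN$, and the others to $\cR_\sigma$.

$(b)$ The functional $\gamma_M$ does not depend on $\kappa$, so we may choose $\kappa\in\R$ such that $0\in\Sigma_m$. Since $\cH_\kappa$ is symmetric, $(a)$ gives $\gamma_M((3M\cN+\cR_0)G)=0$ for all $G\in\cA$. Any $F\in\cA_d$ can be written as $\gamma(F)+\cN G$, with $G\in\cA_d$ depending linearly on $F$. Thus
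\[
\gamma_M(F)-\gamma(F)=-\gamma_M(\cR_0G)/(3M).
\]
In the dual norm of $\cA_d$, this says that $\|\gamma_M-\gamma\|\leq c\|\gamma_M\|/M$, with $c$ depending only on $d$. The claim follows from $\|\gamma_M\|\leq\|\gamma\|+\|\gamma_M-\gamma\|$.
\end{proof}

\subsection{Restriction to the lattice}
For an antisymmetric Laurent polynomial $\Phi$, let $\rho\Phi$ be the element of $\cV_M$ that agrees with $\Phi$ at all lattice points. It is obtained by reducing all exponents modulo $N$. For a label $\alpha=(m,\sigma,\lambda^+,\lambda^-)$ as in \eqref{X}--\eqref{Sigma}, we put $M=N/3+m$ and
\begin{equation}
\Phi_\alpha\coloneqq\Psi_{M,\sigma}F_{\lambda^+,\lambda^-},\qquad\psi_\alpha\coloneqq\rho\,\Phi_\alpha .
\end{equation}

\begin{proposition}\label{prop:quasi}
Fix $\kappa$ and labels $\alpha,\alpha'$ with the same $m$, and let $N\to\infty$ in the corresponding residue class modulo $3$. Then

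$(a)$ $\langle\Phi_\alpha,\Phi_{\alpha'}\rangle=\delta_{\alpha,\alpha'}+O(1/N)$ and $\|(\cH_\kappa-E_*-NX_\alpha)\Phi_\alpha\|=O(1)$;

$(b)$ $\|\psi_\alpha-\Phi_\alpha\|=O(1/N)$ and $\|(H_\kappa-E_*-NX_\alpha)\psi_\alpha\|=O(1)$.
\end{proposition}

\begin{proof}
$(a)$ If $\sigma=\sigma'$, the first claim follows from Lemma~\ref{lem:second}$(b)$. If $\sigma\neq\sigma'$, the total degrees of the monomials in $\Phi_\alpha$ and $\Phi_{\alpha'}$ differ by $M(\sigma-\sigma')+O(1)$, so the two vectors are orthogonal for large $N$. The second claim follows from Lemma~\ref{lem:second}, \eqref{EM}, and $3M=N+O(1)$.

$(b)$ Write $\Phi=\Phi_\alpha$ and $F=F_{\lambda^+,\lambda^-}$. The integers $s$ and $s+3(M-1)-N$ do not depend on $N$. Hence there is a fixed integer $R\geq1$ such that $\Phi$ lies in the space $\cW$ of antisymmetric Laurent polynomials with exponents in $\{1-R,\ldots,N+R\}$. Let $\Phi^{\rm out}$ be the component of $\Phi$ orthogonal to $\cV_M$. We claim that
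\begin{equation}\label{out}
\|\Phi^{\rm out}\|=O(1/N).
\end{equation}

To prove this, single out the variable $z=z_1$. Then
\begin{equation}\label{vertex}
\Phi=\Big(\frac{Z_{M-1}}{Z_M}\Big)^{1/2}z^{s+3(M-1)}\,\Psi'\cdot\exp\Big(-3\sum_{k>0}\frac{p_k}kz^{-k}\Big)\exp\Big(\sum_{k\neq0}z^k\partial_k\Big)F,
\end{equation}
where $\Psi'\coloneqq Z_{M-1}^{-1/2}\prod_{1<a<b}(z_a-z_b)^3\prod_{a>1}z_a^s$ and the $p_k$ are now evaluated at $z_2,\ldots,z_M$. Indeed, the first exponential is $\prod_{a>1}(1-z_a/z)^3$, and the second one replaces $p_k$ by $p_k+z^k$.

The vertex operator in \eqref{vertex} maps $F$ to a formal Laurent series in $1/z$, whose coefficients are elements of $\cA$ that do not depend on $N$. By Lemma~\ref{lem:second}$(b)$ and \eqref{Dyson}, the coefficient in $\Phi$ of each of $z^{N+1},\ldots,z^{N+R}$ therefore has squared norm $O(Z_{M-1}/Z_M)=O(N^{-3})$. Inverting all variables gives the same bound for $z^{1-R},\ldots,z^0$. Summing over these $2R$ exponents and the $M$ variables gives $\|\Phi^{\rm out}\|^2=O(N^{-2})$, which is \eqref{out}.

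For $N\geq2R$, the map $\rho\colon\cW\to\cV_M$ is the $M$th exterior power of a map with $2R$ singular values equal to $\sqrt2$ and all others at most $1$. Its norm is thus at most $2^R$. Since $\psi_\alpha-\Phi=(\rho-1)\Phi^{\rm out}$, the first claim follows.

Next, $|z_a-z_b|^{-2}=-z_az_b/(z_a-z_b)^2$, and $\Phi$ is divisible by $\Delta^3$. Hence $V\Phi\in\cW$. Comparing values at lattice points shows that $\rho(V\Phi)$ is the result of applying the interaction in \eqref{Hmodes} to $\rho\Phi$. Therefore
\begin{equation}\label{defect}
H_\kappa\rho\Phi-\rho\cH_\kappa\Phi=(T\rho-\rho T)\Phi=\rho\,\Theta\,\Phi^{\rm out}.
\end{equation}
Here $\Theta$ multiplies the Slater determinant with exponents $k_a$ by $\sum_a(\varepsilon_\kappa(\bar k_a)-\varepsilon_\kappa(k_a))$, where $\bar k_a\in\{1,\ldots,N\}$ is the residue of $k_a$. The exponents are distinct, so this sum has at most $2R$ non-zero terms. Each of them is $O(N)$, because $\varepsilon_\kappa(k)=O(N)$ when $k$ is within bounded distance of $0$ or $N$. By \eqref{out}, the right-hand side of \eqref{defect} has norm $O(1)$. The second claim now follows from $(a)$ and the bound on $\rho$.
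\end{proof}

\section{The conformal spectrum}\label{sec:cft}

We show that the vectors $\psi_\alpha$ account for all low-lying states. This is the step that requires Proposition~\ref{prop:sos}.

\begin{theorem}\label{thm:cft}
Fix $\kappa\in[0,1/2]$, and let $N\to\infty$ in a fixed residue class modulo $3$. Let $X_1\leq X_2\leq\cdots$ be the numbers \eqref{X}, listed with multiplicity.

$(a)$ For each fixed $i$, the $i$th lowest eigenvalue of $H_\kappa$ on the full Fock space is $E_*+NX_i+O(1)$. The same holds on $\cV_M$ with $M=N/3+m$ and $m$ fixed, if only the labels with this $m$ are listed.

$(b)$ For $0<q<1$,
\begin{equation}
\lim_{N\to\infty}\Tr q^{(H_\kappa-E_*)/N}=\prod_{k=1}^\infty(1-q^k)^{-2}\sum_{m\in\Z-N/3}\ \sum_{\sigma\in\Sigma_m}q^{3m^2/4+\sigma^2/3}.
\end{equation}

$(c)$ For fixed $m\leq1/3$ and all sufficiently large $N$, the lowest eigenspace of $H_\kappa$ on $\cV_M$ is spanned by the one or two Laughlin states $\Psi_{M,\sigma}$ with minimal $|\sigma|$.
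\end{theorem}

The range $1/2\leq\kappa\leq1$ is covered by Remark~\ref{rem:mirror}. We first count the low-lying levels of the continuum model, whose conformal structure is well known \cite{KY}.

\begin{lemma}\label{lem:count}
Fix $m$ and a number $\Lambda>0$ different from all $X_\alpha$. Let $S$ be the finite set of labels with this $m$ and $X_\alpha<\Lambda$. For large $N$, exactly $|S|$ of the eigenvalues $E_\vs$ are smaller than $E_*+N\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $E_\vs<E_*+N\Lambda$. Since $a(M-a)\geq\frac M2\min(a,M-a)$, equations \eqref{ECS} and \eqref{EM} show that $\sum_a\min(a,M-a)(\sigma_a-\sigma_{a+1})$ is bounded independently of $N$. For large $N$, we can therefore write
\[
\vs=(\sigma+\lambda_1^+,\sigma+\lambda_2^+,\ldots,\sigma,\ldots,\sigma,\ldots,\sigma-\lambda_2^-,\sigma-\lambda_1^-)
\]
in a unique way with $|\lambda^+|+|\lambda^-|$ bounded. As $\sum_a\sigma_a^2=O(N)$, the number $\sigma$ is bounded too. For any such bounded data, \eqref{ECS} gives $E_\vs=E_*+NX_\alpha+O(1)$, and the claim follows.
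\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cft}]
Put $L\coloneqq(H_\kappa-E_*)/N$. From \eqref{key} and \eqref{e}, using $m\leq2N/3$, we get
\begin{equation}\label{crude}
L\geq\frac{e_\kappa(M)-E_*}N\geq\frac{m^2}2-\frac1{72}-\frac49\geq\frac{m^2-1}2\qquad\text{on }\cV_M,\quad 0\leq M\leq N.
\end{equation}

$(a)$ By \eqref{crude}, only finitely many $m$ contribute to the spectrum of $L$ below any given level. It thus suffices to treat a fixed $m$. Take $\Lambda$ and $S$ as in Lemma~\ref{lem:count}, and let $\cK\subset\cV_M$ be the span of the $\psi_\alpha$ with $\alpha\in S$. By Proposition~\ref{prop:quasi}, the Gram matrix of these vectors is the identity up to $O(1/N)$, and $(L-X_\alpha)\psi_\alpha=O(1/N)$. After orthonormalizing them, we obtain
\begin{equation}\label{block}
L=\operatorname{diag}(X_\alpha)_{\alpha\in S}\oplus L^\perp+O(1/N)
\end{equation}
in operator norm. Here $L^\perp$ is the compression of $L$ to the orthogonal complement of $\cK$ in $\cV_M$.

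We now bound $L^\perp$ from below. Let $\cU$ be the span of the $\Psi_\vs$ with $E_\vs<E_*+N\Lambda$. By Proposition~\ref{prop:quasi}$(a)$, each $\Phi_\alpha$ with $\alpha\in S$ is within distance $O(1/N)$ of $\cU$. By part $(b)$ of that proposition, so is $\psi_\alpha$. Since $\dim\cU=\dim\cK$ by Lemma~\ref{lem:count}, the orthogonal projections onto $\cU$ and $\cK$ differ by $O(1/N)$. A unit vector $f\in\cV_M$ orthogonal to $\cK$ therefore has a component of norm $O(1/N)$ in $\cU$. As all $E_\vs$ are at least $E_*-O(1)$, it follows that
\[
\sum_\vs(E_\vs-E_*)|\langle\Psi_\vs,f\rangle|^2\geq N\Lambda-O(1).
\]
We insert this into \eqref{compare} with $b=e_\kappa(M)$, and use \eqref{crude}. This gives $L^\perp\geq(\Lambda-4)/7$ for large $N$.

Given $i$, choose $\Lambda$ so large that $(\Lambda-4)/7$ exceeds the $i$th number $X_\alpha$ in this sector. The claim then follows from \eqref{block} and Weyl's perturbation inequality.

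$(b)$ The eigenvalues of $L$ above a level $\Lambda$ contribute at most $q^{\Lambda/2}\Tr q^{L/2}$ to $\Tr q^L$. In view of $(a)$, it is therefore enough to show that $\Tr q^L$ is bounded in $N$ for every $q\in(0,1)$.

By \eqref{crude}, the sectors with $M<N/6$ contribute at most $2^Nq^{N^2/72-1/2}$ in total, which tends to zero. Now let $M\geq N/6$. By \eqref{compare}, \eqref{crude}, and the min-max principle,
\begin{equation}\label{trace}
\Tr_{\cV_M}q^L\leq q^{3(m^2-1)/7}\sum_\vs q^{(E_\vs-E_*)/(7N)}.
\end{equation}
Let $\bar\sigma$ be the mean of the $\sigma_a$, and put $\delta_a\coloneqq\sigma_a-\sigma_{a+1}\in\Z_{\geq0}$. Since $-N/3\leq m\leq2N/3$, equation \eqref{EM} gives $E(M)-E_*\geq-N/2$. Hence \eqref{ECS} implies
\[
\frac{E_\vs-E_*}N\geq-\frac12+\frac{\bar\sigma^2}6+\frac14\sum_{a=1}^{M-1}\min(a,M-a)\,\delta_a .
\]
For fixed $\delta_1,\ldots,\delta_{M-1}$, the mean $\bar\sigma$ runs through a translate of $\Z$. The sum in \eqref{trace} is therefore at most
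\[
q^{-1/14}\prod_{k=1}^\infty(1-q^{k/28})^{-2}\ \sup_{x\in\R}\sum_{t\in\Z}q^{(x+t)^2/42},
\]
which is finite and independent of $M$ and $N$. Summing \eqref{trace} over $m$ gives the required bound.

$(c)$ A minimal $\sigma\in\Sigma_m$ satisfies $|\sigma|\leq1/2$. The integer $s$ in \eqref{Laughlin} thus lies between $1-3m/2$ and $5/2-3m/2$. For $m\leq1/3$, this implies $1\leq s\leq3-3m$. By Lemma~\ref{lem:forms}$(c)$, the one or two states in question are exact eigenvectors, with a common eigenvalue $E_*+N(3m^2/4+\sigma^2/3)+O(1)$. By $(a)$, all other eigenvalues on $\cV_M$ are larger when $N$ is large.
\end{proof}

\begin{remark}
The density mode $\hat n_k\coloneqq\sum_j\zeta^{jk}n_j$ satisfies $\hat n_k\rho\Phi=\rho(p_k\Phi)$, and $p_k=\beta_k\cdot1$. Let $\Psi$ be the ground state in Theorem~\ref{thm:ground}. For fixed $k\neq0$, Proposition~\ref{prop:quasi} gives
\[
\big\langle\hat n_k\Psi,\ee^{-\ii t(H_\kappa-E(M_0))/N}\hat n_k\Psi\big\rangle=\frac{|k|}3\,\ee^{-\ii|k|t}+O\Big(\frac{1+|t|}N\Big),
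\]
which is the dynamical density correlation of a Luttinger liquid with $K=1/3$.
\end{remark}

\section{Conclusions}\label{sec:conc}

The identity \eqref{sos} bounds the contact term that separates the inverse-square fermion chain from the CS model. This identifies the ground state at every length (Theorem~\ref{thm:ground}). It also shows that every low-energy state of the chain has low energy in the continuum, so that the missing states produce no levels beyond those of the free boson (Theorem~\ref{thm:cft}).

Our proof does not cover two natural extensions. The first is $g\geq4$, which includes Haldane's anisotropic spin chains: the cancellation between \eqref{QQ} and \eqref{B} uses Fermi statistics and fixes the coupling. The second is $g=3$ at a fixed density below $1/3$. There $E(M)-e_\kappa(M)$ is of order $N^3$, and \eqref{compare} no longer resolves the low-lying levels. We expect the Laughlin state to be the ground state in both cases.

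\appendix
\section{Trigonometric identities}\label{app}

The hopping amplitudes in \eqref{H} have the Fourier representations
\begin{align}
\frac1N\sum_{k=1}^N(N-2k)\,\zeta^{k(j-l)}&=\ii w_{jl}-1,\label{A1}\\
\frac1N\sum_{k=1}^Nk(N-k)\,\zeta^{k(j-l)}&=\begin{cases}-v_{jl}/2&(j\neq l)\\(N^2-1)/6&(j=l).\end{cases}\label{A2}
\end{align}
For $j=l$, these are elementary sums. For $j\neq l$, put $\omega\coloneqq\zeta^{j-l}$. Then \eqref{A1} follows from $\sum_{k=1}^Nk\omega^k=N\omega/(\omega-1)$ and $(\omega+1)/(\omega-1)=-\ii w_{jl}$. To get \eqref{A2}, multiply by $\omega-2+\omega^{-1}=-4/v_{jl}$, and use that the periodic sequence $k(N-k)$ has second difference $-2+2N\delta_{k,N}$.

For distinct $j,l,r$, the addition formula for the cotangent reads
\begin{equation}\label{A3}
w_{jl}(w_{jr}-w_{lr})=-(1+w_{rj}w_{rl}).
\end{equation}
Finally,
\begin{equation}\label{A4}
\sum_rw_{rj}w_{rl}=\begin{cases}2v_{jl}-N&(j\neq l)\\(N-1)(N-2)/3&(j=l).\end{cases}
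\end{equation}
The first case follows by summing \eqref{A3} over $r\neq j,l$ and using $\sum_rw_{jr}=0$. For the second, sum \eqref{A2} over $l$ to get $\sum_{l\neq j}v_{jl}=(N^2-1)/3$, and subtract $N-1$.

\end{document}
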